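\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tb}{t_{\rm b}}
\newcommand{\wT}{\widetilde T}

\begin{document}
\title[Critical times for non-local Schr\"odinger semigroups]
{Critical times and equivalence of intrinsic contractivity properties for non-local Schr\"odinger operators}
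\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ground state-transformed semigroups of non-local Schr\"odinger operators with arbitrary Kato-class potentials, which need not be regular or confining. The underlying L\'evy process satisfies an integral test that is weaker than the jump-paring property. We show that intrinsic hypercontractivity is equivalent to asymptotic intrinsic ultracontractivity, and we characterize both through local Dirichlet eigenvalues. If the transition densities are bounded for all times, then intrinsic supercontractivity and ultracontractivity are also equivalent, and we find the exact critical time for boundedness from $L^p$ to $L^q$, for all $1\le p<q\le\infty$. Both equivalences fail for every super-exponentially decaying L\'evy density, and also for some irregular heavy-tailed ones. Among log-convex and log-concave profiles they hold precisely when the decay is at most exponential.
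\end{abstract}

\maketitle

\section{Introduction}

Markov processes with jumps lead to Schr\"odinger operators $H=-L+V$ with a non-local kinetic term, such as the fractional or the relativistic Laplacian. Suppose that $H$ has a ground state $\varphi_0$ with eigenvalue $\lambda_0$. How fast $T_t=e^{-tH}$ forces an initial datum to take the shape of $\varphi_0$ is measured by the smoothing properties of the Markov semigroup
$$
\wT_tf=\frac{e^{\lambda_0t}}{\varphi_0}\,T_t(f\varphi_0)\quad\text{on } L^p(\mu),\qquad \mu(dx)=\varphi_0^2(x)dx .
$$
The standard ones are intrinsic hypercontractivity (IHC), supercontractivity (ISC), ultracontractivity (IUC) and asymptotic ultracontractivity (AIUC), recalled in Definition \ref{def:contr}. For $H=-\Delta+V$, Davies and Simon \cite{DS} showed that IHC, ISC and IUC are different properties.

Jump processes behave differently. Building on the work on IUC in \cite{KuS,KL}, Kaleta, Kwa\'snicki and L\H orinczi \cite[Cors. 3.2--3.3]{KKL} proved that IHC and AIUC are both equivalent to $\liminf V/|\log\nu|>0$, where $\nu$ is the L\'evy density. For bounded transition densities they also proved that ISC and IUC are both equivalent to $V/|\log\nu|\to\infty$. Their process has a monotone radial profile, satisfies a Green function bound, and is \emph{jump-paring}: two large jumps are dominated by a single one. Their potential tends to infinity, and it is comparable either to its local supremum or to a monotone radial function.

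Chen and Wang \cite{CW1,CW2} dropped the jump-paring property and allowed certain irregular potentials whose sublevel sets have finite measure. They obtained sufficient conditions, and showed that these are sharp on families of examples. Later heat kernel estimates \cite{KSch,CKW} and results on smoothing in $L^1$ \cite{BK} concern jump-paring processes and potentials with monotone radial profiles. The exponential rates in \cite{KSch} are known only up to constant factors, so they do not identify the time at which smoothing begins.

The aim of this paper is to remove all regularity assumptions on the potential, to find this time, and to determine how far the equivalences extend. Our results are as follows. Let $\lambda(x)$ be the bottom of the Dirichlet spectrum of $H$ in the ball $B(x,1)$, and put
$$
\kappa=\liminf_{|x|\to\infty}\frac{\lambda(x)}{|\log\nu(x)|}\in[0,\infty].
$$
We introduce \emph{weakly jump-paring} processes (Definition \ref{def:wjp}), which include all the processes of \cite{KKL}. For these processes and every Kato-class potential with a ground state, IHC and AIUC are both equivalent to $\kappa>0$. If the transition densities are bounded for all times, then ISC and IUC are both equivalent to $\kappa=\infty$. Moreover, for all $1\le p<q\le\infty$,
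$$
\inf\big\{t>0:\ \wT_t:L^p(\mu)\to L^q(\mu)\text{ is bounded}\big\}=\frac2\kappa\Big(\frac1p-\frac1q\Big)
$$
(Theorem \ref{thm:main} and Corollary \ref{cor:equiv}). To our knowledge this formula is new even for the fractional Laplacian.

One might expect the equivalences to hold for every process with jumps. We disprove this. For every L\'evy density with all exponential moments there is a confining potential whose semigroup is ISC but not AIUC (Theorem \ref{thm:light}). This gives a complete answer for log-convex and log-concave profiles: the equivalences hold for all potentials if and only if the decay is at most exponential (Corollary \ref{cor:dich}). Heavy tails alone do not suffice, so the weak jump-paring condition cannot be omitted (Theorem \ref{thm:heavy}). We do not obtain a necessary and sufficient condition on general oscillating densities.

Several of our tools are classical. The integral test is modelled on the theorem of de Bruijn and Erd\H os on nearly subadditive sequences \cite{dBE}. Local eigenvalues are familiar from criteria for discreteness of the spectrum \cite{MS}, and we use them with IMS localization and Agmon estimates \cite{Ag}. Decompositions of paths according to their distance from the origin go back to \cite{KuS,KL}. The counterexamples use Rosen's lemma \cite{Ro}, Gross's theorem \cite{Gr}, and a variant of the logarithmic Schr\"odinger equation \cite{BM}.

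\subsection*{Notation}
Constants $C,c>0$ may change from line to line. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$, and $\langle f,g\rangle=\int fg\,dx$. Positivity preserving operators are extended to all non-negative functions, and inequalities between their kernels hold almost everywhere. An inequality whose left side is a self-adjoint operator such as $H$ is meant in the form sense.

\section{Weakly jump-paring processes and their Schr\"odinger operators}

\subsection{The class of L\'evy processes}
Let $(X_t)_{t\ge0}$ be a symmetric L\'evy process in $\R^d$ with generator $L$ and characteristic exponent
$$
\psi(\xi)=\Sigma\xi\cdot\xi+\int_{\R^d}(1-\cos\xi\cdot z)\,\nu(z)dz .
$$
Here $\Sigma$ is non-negative definite, $\int\nu=\infty$, and $\nu$ is positive near the origin. Then $X_t$ has a density $p_t$ \cite[Th. 27.7]{Sato}. Put
$$
j=\nu\wedge1,\qquad m=\|j\|_1,\qquad \varepsilon(K)=\int_{\R^d}(j*j-Kj)_+\,dx,\qquad \tb=\inf\{t>0:p_t\text{ is bounded}\}.
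$$
We call a measurable $F:\R^d\to(0,\infty)$ \emph{tame} with constant $C$ if $F(x)\le CF(y)$ whenever $|x-y|\le1$. In that case $F(x)\le C^{1+|x-y|}F(y)$ for all $x,y$.

\begin{definition}[\textbf{Weakly jump-paring processes}]\label{def:wjp}
The process is \emph{weakly jump-paring} if the following conditions hold.
\begin{itemize}
\item[\textbf{(B1)}] The function $j$ is tame, with a constant denoted by $C_1$.
\item[\textbf{(B2)}] $\tb<\infty$.
\item[\textbf{(B3)}] $\displaystyle\int^\infty\frac{dK}{K\,|\log\varepsilon(K)|}<\infty$, where the integrand is $0$ if $\varepsilon(K)=0$.
\end{itemize}
\end{definition}

The processes of \cite{KKL} satisfy (B1), (B2) and $j*j\le Kj$ for some $K$, so $\varepsilon$ vanishes eventually. We assume neither a radial profile nor a Green function bound.

\begin{proposition}[\textbf{Regular profiles}]\label{prop:prof}
Let $\nu(x)\asymp e^{-\phi(|x|)}$, where $\phi$ is non-decreasing and either convex or concave on a half-line. If $\phi(r)=O(r)$ at infinity, which is automatic in the concave case, then (B1) and (B3) hold.
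\end{proposition}

\begin{proof}
Both conditions are unchanged if $j$ is replaced by a comparable function. We may therefore take $j(x)=e^{-\phi(|x|)}$, with $\phi$ Lipschitz, non-decreasing, and convex or concave on all of $[0,\infty)$. Then (B1) is clear. Let $r=|x|$. The points $y$ with $|y|\vee|x-y|\ge r$ contribute at most $2mj(x)$ to $j*j(x)$.

Let $\phi$ be convex. Then $\phi(|y|)+\phi(|x-y|)\ge2\phi(r/2)$. Hence $j*j(x)\le e^{\omega(r)}j(x)$, where
$$
\omega(r)=\phi(r)-2\phi(r/2)+d\log(1+r)+C
$$
is continuous and increasing. The integral
$$
\int_1^R\frac{\phi(r)-2\phi(r/2)}{r^2}\,dr=\int_{R/2}^R\frac{\phi(r)}{r^2}\,dr-\int_{1/2}^1\frac{\phi(r)}{r^2}\,dr
$$
is bounded in $R$, so $\int^\infty\omega(r)r^{-2}dr<\infty$. Since $\phi$ grows at least linearly, $\varepsilon(e^{\omega(r)})\le\int_{|z|>r}j*j\le Ce^{-cr}$. The integral in (B3) is thus at most $C\int^\infty r^{-1}d\omega(r)<\infty$.

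Let $\phi$ be concave, and put $\beta=\phi'(r/2+)$ and $\vartheta=1+\beta r$. The function $\chi(\rho)=\phi(\rho)-\beta(\rho\wedge r/2)$ is non-decreasing. If $|y|\le|x-y|\le r$, then $j(y)j(x-y)\le j(x)e^{-\chi(|y|)}$. Moreover,
$$
\int_{|y|\le r}e^{-\chi(|y|)}dy\le\vartheta^d\int_{|z|\le r/\vartheta}e^{-\chi(|z|)}dz\le em\vartheta^d .
$$
So $j*j(x)\le C\vartheta^dj(x)\le C\vartheta^de^{-\vartheta/4}j(x/4)$. On the set $\{j*j>Kj\}$ we have $\vartheta\ge cK^{1/d}$. Therefore $\varepsilon(K)\le C\exp(-cK^{1/d})$.
\end{proof}

Until the end of Section 3 we assume (B1)--(B3). Being tame and integrable, $j$ tends to zero at infinity. Hence $\nu-j$ has bounded support, and $h:=-\log j$ equals $|\log\nu|$ far from the origin. We write $Jf=j*f$. For $f\ge0$ the function $Jf$ is tame with constant $C_1$, unless it is identically $0$ or $\infty$.

For large $s$ let $\varrho_s=(j*j-e^sj)_+$ and $\ell(s)=s^2\wedge|\log\varepsilon(e^s)|$. Then $\ell$ is non-decreasing, and
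\begin{equation}\label{eq:ell}
j*j\le e^sj+\varrho_s,\qquad\|\varrho_s\|_1\le e^{-\ell(s)},\qquad\int^\infty\frac{ds}{\ell(s)}<\infty .
\end{equation}
In particular, $\ell(s)/s\to\infty$. Again for large $s$, define
$$
j_s=e^{-s}j,\qquad N_s=\tfrac12\,j*\sum_{n\ge0}j_s^{*n}.
$$
The function $N_s$ is tame with constant $C_1$, decreases in $s$, and is at most $1$.

\begin{lemma}\label{lem:conv}
For every $\delta\in(0,1)$ there are $s$ and $C$ such that $N_s\le Cj^{1-\delta}$.
\end{lemma}

\begin{proof}
Let $s$ be large, $\sigma=4s/3$ and $\varrho=\varrho_{s/2}$. With $\delta_0$ the Dirac mass, put
$$
E(z)=\tfrac12(\delta_0+j_s)*j*\sum_{n\ge0}\big(\tfrac12j_\sigma+e^z\varrho\big)^{*n}.
$$
At every point of $\R^d$ this is a log-convex function of $z$. We evaluate it at three values of $z$.

At $z_0=-2\sigma-\log2$ we have $e^{z_0}\varrho\le\frac12j_\sigma^{*2}$. The Taylor coefficients of $(1-u/2-u^2/2)^{-1}$ are at most $1$, and $j_\sigma*N_\sigma\le N_\sigma$. Hence $E(z_0)\le2e^{s/3}N_\sigma$. At $z_1=-2s$ we have $j_s^{*2}\le\frac12j_\sigma+e^{z_1}\varrho$, so $N_s\le E(z_1)$. At $z_2=\ell(s/2)-\log4$ the function $\frac12j_\sigma+e^{z_2}\varrho$ has integral at most $1/2$, so $E(z_2)\le2$. Since $(z_1-z_0)/(z_2-z_0)\le s/\ell(s/2)$, log-convexity gives
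$$
N_s\le e^s\,N_{4s/3}^{\,1-s/\ell(s/2)} .
$$
Let $s_i=(4/3)^is_0$. By \eqref{eq:ell} we can fix $s_0$ so that $\sum_is_i/\ell(s_i/2)\le\delta/2$. Iteration yields
\begin{equation}\label{eq:iter}
N_{s_0}\le e^{3s_i}N_{s_i}^{1-\delta/2},\qquad i\ge0 .
\end{equation}
Next, \eqref{eq:ell} gives $N_s\le\frac12j+e^{-s/2}N_s+\frac12e^{-s}\varrho*\sum_{n\ge0}j_s^{*n}$. Hence $\|(N_s-j)_+\|_1\le e^{-\ell(s/2)}$. Averaging over $B(x,1)$ and using tameness, we get $N_s(x)\le C(j(x)+e^{-\ell(s/2)})$.

Take the least $i$ with $\ell(s_i/2)\ge h(x)$. Then $N_{s_i}(x)\le Cj(x)$. Also $s_i=o(h(x))$ as $|x|\to\infty$, because $\ell(s)/s\to\infty$. The claim now follows from \eqref{eq:iter}.
\end{proof}

Let $\cU$ be the class of functions $F$ that are tame with constant $C_1$ and satisfy $F\le C(s)N_s$ for every large $s$. It contains $j$ and $\sum_{n\ge1}C^nj^{*n}/n!$. It is closed under sums and, since $N_s*N_s\le C(s)N_{s-1}$, under convolutions. By Lemma \ref{lem:conv}, every $F\in\cU$ satisfies $F\le C(\delta)j^{1-\delta}$ for all $\delta\in(0,1)$.

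\subsection{Potentials and contractivity properties}
As in \cite{KKL}, a Borel function $V$ is a \emph{Kato-class potential} if
$$
\lim_{t\downarrow0}\sup_x\ex^x\int_0^tf(X_s)ds=0
$$
holds for $f=V_-$ and for $f=V_+\1_B$, for every ball $B$. The form sum $H=-L+V$, whose form we denote by $\cE$, generates the semigroup
$$
T_tf(x)=\ex^x\Big[e^{-\int_0^tV(X_s)ds}f(X_t)\Big].
$$
These operators are positivity improving and strong Feller, and they map $L^2$ to $L^\infty$ for $t>\tb$; see \cite{DC} and \cite[Lem. 3.1]{KKL}. We denote their kernels by $u_t$.

Our only further assumption on $V$ is that $\lambda_0=\inf\operatorname{Spec}H$ is an eigenvalue, which is needed to define $\wT_t$. The normalized ground state $\varphi_0$ is then bounded, continuous and strictly positive. Put
$$
\lambda(x)=\inf\big\{\cE(f,f):\ \|f\|_2=1,\ \supp f\subset B(x,1)\big\}.
$$
Adding a constant to $V$ changes neither $\wT_t$ nor $\kappa$, so in proofs we take $\lambda_0=0$.

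\begin{definition}[\textbf{Contractivity properties}]\label{def:contr}
For $1\le p<q\le\infty$ let $t_{p,q}\in[0,\infty]$ be the infimum of those $t>0$ for which $\wT_t:L^p(\mu)\to L^q(\mu)$ is bounded. The semigroup $\{T_t:t\ge0\}$ is
\begin{itemize}
\item[(i)] IHC if $t_{2,q}<\infty$ for all $q\in(2,\infty)$, and ISC if $t_{2,q}=0$ for all such $q$;
\item[(ii)] AIUC if $t_{2,\infty}<\infty$, and IUC if $t_{2,\infty}=0$;
\item[(iii)] \emph{$L^q$-ground state dominated} ($L^q$-GSD) if $T_t\1/\varphi_0\in L^q(\mu)$ for all $t>0$, and $L^q$-AGSD if this holds for all large $t$.
\end{itemize}
\end{definition}

Each $\wT_t$ is a contraction on every $L^p(\mu)$, so it maps $L^p(\mu)$ boundedly to $L^q(\mu)$ whenever $t>t_{p,q}$.

\subsection{Estimates for the process without large jumps}
Let $X^0$ be the L\'evy process obtained on replacing $\nu$ by $\nu-j$, and let $L_0$ be its generator. Its jumps are bounded, so it has all exponential moments. Its transition probabilities are at most $e^{mt}$ times those of $X$. Put
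$$
H_0=H+J=-L_0+V+m,\qquad S_t=e^{-tH_0},
$$
and let $\cE_0$ be the form of $H_0$. The Dyson series expands $T_t$ in the positive terms $\int S_{t_0}JS_{t_1}\cdots JS_{t_n}$, integrated over $t_0+\dots+t_n=t$. We fix a number $b>2\tb$.

\begin{lemma}\label{lem:free}
\begin{itemize}
\item[(i)] If $F$ is tame, then $S_tF\le CF$ for $t\le b$, where $C$ depends on $F$ only through its tameness constant. For every $A>0$ the kernel of $S_b$ is at most $C(A)e^{-A|x-y|}$.
\item[(ii)] For every $F\in\cU$ there is $F^*\in\cU$ with $T_tF\le F^*$ for all $t\le b$. There is $U\in\cU$ with $u_b(x,y)\le U(x-y)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Khasminskii's lemma, $\ex^x\exp(4\int_0^bV_-(X_s^0)ds)$ is bounded in $x$. The first claim follows from the Cauchy--Schwarz inequality and the exponential moments of $X^0$. Since $X^0_{b/2}$ has a bounded density, H\"older's inequality with exponents $4,4,2$ gives $S_{b/2}(e^{A|x-\cdot|}f)(x)\le C\|f\|_2$. Thus the kernel of $S_{b/2}$ at $(x,\cdot)$, multiplied by $e^{A|x-\cdot|}$, is bounded in $L^2$ uniformly in $x$. Symmetry and the Cauchy--Schwarz inequality complete the proof of (i).

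By (i), the $n$th Dyson term of $T_tF$ is at most $C^{n+1}J^nF/n!$. By (i) and symmetry, the kernel of $JS_t$ is at most $Cj(x-y)$. So for $n\ge1$ the $n$th Dyson term of $u_b$ is at most $C^{n+1}j^{*n}(x-y)/n!$. The term with $n=0$ is at most $Cj(x-y)$, by (i) with $A=\log C_1$.
\end{proof}

For bounded Lipschitz $\rho$ and $f$ in the form domain, a direct computation gives
\begin{equation}\label{eq:ims}
\begin{split}
\cE_0(f,\rho^2f)={}&\cE_0(\rho f,\rho f)-\int f^2\,\Sigma\nabla\rho\cdot\nabla\rho\,dx\\
&-\frac12\iint f(x)f(y)(\rho(x)-\rho(y))^2(\nu-j)(x-y)\,dxdy .
\end{split}
\end{equation}
Take $\rho=\chi(\cdot-z)$ with $\chi\in C_c^\infty(B(0,1))$ and $\|\chi\|_2=1$, and integrate over $z$. Since $H_0\ge H-m$, we obtain
\begin{equation}\label{eq:loc}
H_0\ge\underline\lambda-C,\qquad\text{where }\underline\lambda(x)=\inf_{z\in B(x,1)}\lambda(z).
\end{equation}
Since $\psi\to\infty$ at infinity, Rellich's criterion now shows that $H$ has compact resolvent if $\lambda(x)\to\infty$. In particular, a ground state exists whenever $\kappa>0$.

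The next lemma replaces all local regularity assumptions on $V$.

\begin{lemma}\label{lem:res}
Let $\delta\in(0,1)$, let $\eta\ge0$ be bounded, and let $\Lambda$ be a tame function with $H_0+\eta\ge\Lambda$. For $0\le\theta\le(1-\delta)\inf\Lambda$ put $G=(H_0+\eta)^{-1}$ and $G'=(H_0+\eta-\theta)^{-1}$. If $F$ is tame and $\inf\Lambda$ is large enough, then
$$
\text{\rm(a)}\ \ JG'F\le CJ(F/\Lambda),\qquad
\text{\rm(b)}\ \ JG'F\le JG\big((1+C\theta/\Lambda)F\big),\qquad
\text{\rm(c)}\ \ G'F\le Ce^{\theta b}F .
$$
The constant $C$ and the required size of $\inf\Lambda$ depend on $\eta,\theta,\Lambda,F$ only through the tameness constants of $\Lambda$ and $F$.
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes $Q$ of diameter $1$. A subscript $Q$ on a tame function denotes its value at the centre of $Q$. Put $v_Q=G'\1_Q$ and $g_Q=\langle\1_Q,G\1_Q\rangle$. We have $H_0+\eta-\theta\ge\delta(H_0+\eta)\ge\delta\Lambda$. Hence $\langle\1_Q,v_Q\rangle\le g_Q/\delta$ and $g_Q\le C/\Lambda_Q$.

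Apply \eqref{eq:ims} to $f=v_Q$ and $\rho=\exp(A(\dist(\cdot,Q)\wedge n))$. As $\nu-j$ has bounded support, the last two terms are at most $C(A)\|\rho v_Q\|_2^2$ in size. Since $\rho=1$ on $Q$,
$$
g_Q/\delta\ge\langle\1_Q,\rho^2v_Q\rangle\ge\int(\delta\Lambda-C(A))\rho^2v_Q^2\,dx .
$$
Let $n\to\infty$ and use the tameness of $\Lambda$. For any prescribed $A$, and $\inf\Lambda$ large enough, we get $\|e^{A\dist(\cdot,Q)}v_Q\|_2^2\le Cg_Q/\Lambda_Q$. By the Cauchy--Schwarz inequality,
$$
\langle\1_{Q'},v_Q\rangle\le\frac{Ce^{-A\dist(Q,Q')}}{\Lambda_Q},\qquad
\langle v_{Q'},v_Q\rangle\le Ce^{-A\dist(Q,Q')}\Big(\frac{g_Q}{\Lambda_Q}+\frac{g_{Q'}}{\Lambda_{Q'}}\Big).
$$
Let $F_1$ be tame, take $A$ large, and sum over $Q$ and $Q'$. This gives
$$
\langle F_1,G'F\rangle\le C\langle F_1,F/\Lambda\rangle,\qquad
\langle F_1,G'G'F\rangle\le C\sum_Q(F_1F/\Lambda)_Q\,g_Q\le C\langle F_1,G(F/\Lambda)\rangle ,
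$$
where the last step uses that $G$ preserves positivity. The choice $F_1=j(x-\cdot)$ proves (a). It also proves (b), because $G'F=GF+\theta G'GF\le GF+\theta G'G'F$. Finally,
$$
G'F\le\int_0^be^{\theta t}S_tF\,dt+e^{\theta b}S_bG'F .
$$
So (c) follows from Lemma \ref{lem:free}(i) and the choice $F_1=e^{-A'|x-\cdot|}$ with $A'$ large.
\end{proof}

\begin{lemma}\label{lem:gs}
Suppose that $\lambda(x)\to\infty$ as $|x|\to\infty$. Then $\varphi_0\in L^1(dx)$, and $\varphi_0\le C(\delta)j^{1-\delta}$ for all $\delta\in(0,1)$. The function $\Phi:=J\varphi_0$ belongs to $\cU$, and $\Phi\ge cj$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a large constant. By \eqref{eq:loc} there is a bounded $\eta\ge0$ with bounded support such that $H_0+\eta\ge\Lambda$. From $(H+\eta)\varphi_0=\eta\varphi_0$ we get $\varphi_0=G\sum_{n\ge0}(JG)^n(\eta\varphi_0)$, and $\eta\varphi_0\le C(\Lambda)j$. Lemma \ref{lem:res} with $\theta=0$ gives
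$$
\varphi_0\le C(\Lambda)\sum_{n\ge0}(C/\Lambda)^nj^{*(n+1)},
$$
with $C$ independent of $\Lambda$. So $\varphi_0\le C(s)N_s$ for every large $s$. Together with Lemma \ref{lem:conv}, this gives the upper bounds. Lastly, $\Phi(x)\ge C_1^{-1}j(x)\int_{B(0,1)}\varphi_0$.
\end{proof}

\section{Intrinsic contractivity for weakly jump-paring processes}

The following is our main result. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}[\textbf{Critical times}]\label{thm:main}
Assume (B1)--(B3), and let $V$ be a Kato-class potential such that $H$ has a ground state. Then for all $1\le p<q\le\infty$,
$$
\frac2\kappa\Big(\frac1p-\frac1q\Big)\le t_{p,q}\le\frac2\kappa\Big(\frac1p-\frac1q\Big)+20\,\tb .
$$
In particular, if $p_t$ is bounded for every $t>0$, then $t_{p,q}=\frac2\kappa(\frac1p-\frac1q)$.
\end{theorem}

\subsection{The necessary condition}
\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
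Suppose that $\wT_t:L^p(\mu)\to L^q(\mu)$ is bounded, and let $B=B(x,1)$. By H\"older's inequality, the symmetric operator $\1_B\wT_t\1_B$ has norm at most $C\mu(B)^{1/p-1/q}$ on $L^p(\mu)$. By duality and interpolation the same bound holds on $L^2(\mu)$. If $\|f\|_2=1$ and $\supp f\subset B$, then the spectral theorem and Jensen's inequality give
$$
e^{-t\cE(f,f)}\le\langle f,T_tf\rangle\le C\mu(B)^{1/p-1/q}.
$$
Hence $t\lambda(x)\ge(\frac1p-\frac1q)|\log\mu(B(x,1))|-C$. Since $\mu$ is finite, $\lambda(x)\to\infty$. So Lemma \ref{lem:gs} applies, and $\mu(B(x,1))\le C(\delta)j(x)^{2-2\delta}$ for every $\delta\in(0,1)$. Therefore $t\kappa\ge2(\frac1p-\frac1q)$.
\end{proof}

\subsection{The sufficient condition}
Suppose that $\kappa>0$, and fix $0<k<k'<\kappa$. Let $W=-\log\Phi$. This function is bounded below and has uniformly bounded oscillation on unit balls. By Lemma \ref{lem:gs},
\begin{equation}\label{eq:W}
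\lim_{|x|\to\infty}\frac{W(x)}{h(x)}=1,\qquad\varphi_0\le C(\delta)j^{1-\delta}\le C(\delta)e^{\delta W}\Phi,\quad\delta\in(0,1).
\end{equation}
By \eqref{eq:loc} there is a bounded $\eta_*\ge0$ with bounded support such that $H_0+\eta_*\ge k'W$. For integers $w\ge w_0$, where $w_0$ is large, put
$$
\eta_w=\eta_*+k'(w-W)_+,\qquad\Lambda=k'(W\vee w),\qquad\zeta=\frac{w}{W\vee w},\qquad\Omega_w=\{W\le w+1\}.
$$
Then $H_0+\eta_w\ge\Lambda$, and $\Lambda$ and $\zeta$ are tame uniformly in $w$. So Lemma \ref{lem:res} applies with $\eta=\eta_w$ and $\theta=kw$, with constants independent of $w$. We keep its notation $G,G'$. Define
$$
T^w_t=e^{-t(H+\eta_w)},\qquad R_w=\int_0^\infty e^{kwt}\,T_t^w\,dt=G'\sum_{n\ge0}(JG')^n .
$$
Below, $o(w)$ denotes a finite quantity that is independent of the space variables and satisfies $o(w)/w\to0$.

The key estimate says, in effect, that the transformed process descends from infinity to the level $W=w$ in a short time, with the optimal exponential moment.

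\begin{proposition}\label{prop:key}
We have $R_w(\zeta\Phi)\le e^{kbw+o(w)}\varphi_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a Markov chain.}
Since $(H_0+\eta_w)\varphi_0=\Phi+\eta_w\varphi_0$, we have $G\Phi\le\varphi_0$. So $P:=JG$ satisfies $P\Phi\le\Phi$. Let $(Y_n)$ be the sub-Markov chain with transition operator $f\mapsto\Phi^{-1}P(\Phi f)$. All functions are set to $0$ at its cemetery. Put $Z_n=\zeta(Y_1)+\dots+\zeta(Y_n)$.

By Lemma \ref{lem:res}(b) there is $a\ge1$, independent of $w$, such that $JG'F\le P(e^{a\zeta}F)$ for each of the uniformly tame functions $F=(JG')^n(\zeta\Phi)$. Also $e^{aZ_n}\zeta(Y_n)\le e^a(e^{aZ_n}-e^{aZ_{n-1}})$ for $n\ge1$. Therefore
\begin{equation}\label{eq:chain}
\sum_{n\ge0}(JG')^n(\zeta\Phi)(x)\le\Phi(x)\sum_{n\ge0}\ex^x\big[e^{aZ_n}\zeta(Y_n)\big]\le e^a\,\Phi(x)\,\ex^xe^{aZ_\infty}.
\end{equation}

\emph{Step 2: a single level.}
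Let $D_0=\R^d$ and $D_i=\{W>2^iw\}$ for $i\ge1$. Let $n_i$ be the first $n\ge0$ with $Y_n\notin D_i$; death counts as an exit. Fix $i$, and put $v=2^iw$, $s=\frac12\log v$ and $\ell_i=\ell(s)$. Note that $\1_{D_i}\le\Lambda/(k'v)$. For bounded $f\ge0$, Lemma \ref{lem:res}(a) with $\theta=0$ and \eqref{eq:ell} give
\begin{equation}\label{eq:two}
P(\1_{D_i}Pf)\le\frac Cv\,j*j*Gf\le\frac C{\sqrt v}\,Pf+\frac Cv\,\varrho_s*Gf .
\end{equation}
Define $M$ by $e^{-M/2}=\frac14e^{-2a}$, and let $\gamma=M/\ell_i$. For large $w_0$ we have $\gamma\le1$. We claim that
\begin{equation}\label{eq:lyap}
\ex^x\big[e^{\gamma(W(Y_2)-W(x))};\ Y_1\in D_i,\ Y_2\in\R^d\big]\le\tfrac12e^{-2a},\qquad x\in\R^d .
\end{equation}
The event $W(Y_2)\le W(x)-\ell_i/2$ contributes at most $e^{-M/2}$. Its complement contributes $\Phi(x)^{-1}P(\1_{D_i}Pf)(x)$, where
$$
f=\Phi\,e^{\gamma(W-W(x))}\,\1_{\{W>W(x)-\ell_i/2\}} .
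$$
We have both $f\le\Phi+\Phi(x)$ and $f\le e^{\ell_i/2}\Phi(x)$. Moreover, $G\1\le C$ by Lemma \ref{lem:res}(c). Hence $Pf(x)\le C\Phi(x)$ and $\varrho_s*Gf\le Ce^{-\ell_i/2}\Phi(x)$. By \eqref{eq:two} the second contribution is at most $C/\sqrt v$. This proves \eqref{eq:lyap} for large $w_0$.

Iterating \eqref{eq:lyap} and using that $W$ is bounded below, we get $\pr^x(n_i>2n)\le C2^{-n}e^{-2an}e^{\gamma W(x)}$. Since $v/\ell_i\ge1$, it follows that
\begin{equation}\label{eq:level}
\ex^xe^{an_i}\le\exp(C2^iw/\ell_i),\qquad x\notin D_{i+1}.
\end{equation}

\emph{Step 3: summation over levels.}
For a fixed starting point, $n_i$ decreases in $i$ and vanishes for large $i$. Since $\zeta\le2^{-i}$ on $D_i$, we have $Z_\infty\le\sum_i2^{-i}(n_i-n_{i+1})$. The strong Markov property at the times $n_{i+1}$, Jensen's inequality and \eqref{eq:level} give
$$
\ex^xe^{aZ_\infty}\le\exp\Big(Cw\sum_{i\ge0}\frac1{\ell_i}\Big)\le\exp\Big(Cw\int_{\frac12\log w-1}^\infty\frac{ds}{\ell(s)}\Big)=e^{o(w)} .
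$$
By \eqref{eq:chain}, $R_w(\zeta\Phi)\le e^{o(w)}G'\Phi$. Finally, by Lemma \ref{lem:res}(c),
$$
G'\Phi=G\Phi+kw\,GG'\Phi\le(1+Cwe^{kbw})\,G\Phi\le e^{kbw+o(w)}\varphi_0 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Fix $t>0$; the terms $o(w)$ may now depend on $t$, but not on $s\in[0,t]$. We add the index $w=w_0-1$ by setting $\eta_{w_0-1}=0$.

\emph{Step 1: decomposition by levels.}
We have $\varphi_0=(H+\eta_w)^{-1}(\eta_w\varphi_0)\le R_w(\eta_w\varphi_0)$ and, by \eqref{eq:W}, $\eta_w\varphi_0\le e^{o(w)}\zeta\Phi$. Also $T^w_sR_wf\le e^{-kws}R_wf$ for $f\ge0$, and $\1_{\Omega_w}\le2\zeta$. Thus Proposition \ref{prop:key} gives, for $s\le t$,
\begin{equation}\label{eq:ab}
T_s^w\varphi_0\le e^{-kw(s-b)+o(w)}\varphi_0,\qquad
\int_0^te^{kws}\,T_s^w(\1_{\Omega_w}\Phi)\,ds\le e^{kbw+o(w)}\varphi_0 .
\end{equation}
These bounds also hold for $w=w_0-1$, because $T_s\varphi_0=\varphi_0$ and $\1_{\Omega_w}\le C\varphi_0$ for this single $w$.

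The operators $\Delta_w=T_t^w-T_t^{w+1}$ are symmetric and preserve positivity. Their sum over $w\ge w_0-1$ is $T_t$, since $\|T^w_t\|_{2\to2}\le e^{-t(k'w-m)}$. As $0\le\eta_{w+1}-\eta_w\le C\1_{\Omega_w}$, Duhamel's formula gives
\begin{equation}\label{eq:duh}
\Delta_wf\le C\int_0^tT_s^w\big(\1_{\Omega_w}T_{t-s}^wf\big)\,ds,\qquad f\ge0 .
\end{equation}

\emph{Step 2: $T_{4b}F\le C(F)\varphi_0$ for every $F\in\cU$.}
Let $F^*$ be as in Lemma \ref{lem:free}(ii). For $s\le b$ we have $T^w_sF\le F^*$. For $s\ge b$ and $w\ge w_0$, Lemma \ref{lem:res}(a),(c) give
$$
T_s^wF\le\frac1b\int_{s-b}^sT_r^wF^*\,dr\le\frac{e^{-kw(s-b)}}b\,R_wF^*\le Ce^{-kw(s-2b)}\sum_{n\ge0}(C/w)^nJ^nF^* .
$$
Given $\delta\in(0,1)$, Lemma \ref{lem:conv} shows that the last sum is at most $C(\delta)j^{1-\delta}$ for all large $w$. For each fixed $w$, the function $T_s^wF/\Phi$ is bounded on $\Omega_w$, uniformly in $s\le t$. So by \eqref{eq:W},
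$$
T^w_sF\le e^{-kw(s-2b)+o(w)}\Phi\quad\text{on }\Omega_w,\qquad s\le t .
$$
By \eqref{eq:duh} and \eqref{eq:ab}, $\Delta_wF\le e^{-kw(t-3b)+o(w)}\varphi_0$. For $t=4b$ this is summable in $w$.

\emph{Step 3: kernel bounds.}
By Lemma \ref{lem:free}(ii) and tameness, $u_b(y,z)\le U(y-z)\le C(j*U)(y)/j(z)$. Step 2 with $F=j*U$ gives $u_{5b}(y,z)\le C\varphi_0(y)/j(z)$. On $\Omega_w$ we have $1/j\le e^{w+o(w)}$. Hence, by \eqref{eq:ab}, the kernel of $T^w_s$ satisfies
$$
u_s^w(y,z)\le e^{w-kw(s-6b)+o(w)}\varphi_0(y),\qquad z\in\Omega_w,\quad 5b\le s\le t .
$$
Let $t\ge10b$. In \eqref{eq:duh}, apply this bound to $T^w_{t-s}$ when $s\le t/2$. Then use $\1_{\Omega_w}\le e^{w+1}\1_{\Omega_w}\Phi$ and the second bound in \eqref{eq:ab}. The part $s\ge t/2$ is symmetric. We find that the kernel of $\Delta_w$ is at most
$$
e^{2w-kw(t-7b)+o(w)}\varphi_0(x)\varphi_0(y).
$$

\emph{Step 4: interpolation.}
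Let $\widetilde\Delta_wf=\varphi_0^{-1}\Delta_w(\varphi_0f)$. By Step 3, its norm from $L^1(\mu)$ to $L^\infty(\mu)$ is at most $e^{2w-kw(t-7b)+o(w)}$. By \eqref{eq:ab} and symmetry, its norms on $L^\infty(\mu)$ and on $L^1(\mu)$ are at most $e^{-kw(t-b)+o(w)}$. The Riesz--Thorin theorem gives
$$
\|\widetilde\Delta_w\|_{L^p(\mu)\to L^q(\mu)}\le\exp\Big(2w\Big(\frac1p-\frac1q\Big)-kw(t-7b)+o(w)\Big).
$$
This is summable if $t>\frac2k(\frac1p-\frac1q)+10b$. It remains to let $k\uparrow\kappa$ and $b\downarrow2\tb$.
\end{proof}

\subsection{Equivalence of the contractivity properties}

\begin{corollary}[\textbf{Equivalences for arbitrary potentials}]\label{cor:equiv}
Under the assumptions of Theorem \ref{thm:main}, the following are equivalent:
\begin{itemize}
\item[(i)] $\kappa>0$;
\item[(ii)] $t_{p,q}<\infty$ for some (equivalently, all) $1\le p<q\le\infty$;
\item[(iii)] the semigroup is $L^q$-AGSD for some (equivalently, all) $q\in(2,\infty]$;
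\item[(iv)] the semigroup is IHC;
\item[(v)] the semigroup is AIUC.
\end{itemize}
If $\tb=0$, then the following are also equivalent: $\kappa=\infty$; $t_{p,q}=0$ for some (all) $p<q$; $L^q$-GSD for some (all) $q\in(2,\infty]$; ISC; IUC.
\end{corollary}

\begin{proof}
Only ground state domination needs comment. If $\kappa>0$, then $1/\varphi_0\in L^1(\mu)$ by Lemma \ref{lem:gs}. So $T_t\1/\varphi_0=\wT_t(1/\varphi_0)$ is bounded for $t>t_{1,\infty}$. Conversely, for $s>\tb$ we have $|T_{t+s}f|\le C\|f\|_2\,T_t\1$. Hence $T_t\1/\varphi_0\in L^q(\mu)$ implies $t_{2,q}\le t+\tb$, as in \cite[Lem. 2.1]{KKL}.
\end{proof}

\begin{remark}\label{rem:reg}
For $r\in(0,1]$ we have
$$
\inf_{B(x,1)}V\le\lambda(x)\le C(r)+\sup_{B(x,r)}V .
$$
Under either regularity assumption of \cite{KKL}, it follows that $\kappa$ is positive, or infinite, exactly when $\liminf V/|\log\nu|$ is. So Corollary \ref{cor:equiv} contains \cite[Cors. 3.2--3.3]{KKL}.
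\end{remark}

\section{Failure of the equivalences}

In this section $\tb=0$, but (B1) and (B3) are no longer assumed. Since ISC implies IHC and IUC implies AIUC, a semigroup that is ISC but not AIUC violates both equivalences. We obtain ISC from a classical criterion.

\begin{lemma}[\textbf{Rosen, Gross}]\label{lem:rosen}
Let $\tb=0$, and let $V$ be continuous with $V\to\infty$ at infinity. If $\log(1/\varphi_0)=o(V)$ at infinity, then the semigroup is ISC.
\end{lemma}

\begin{proof}
Let $\epsilon>0$ and $\|g\|_2=1$. The free semigroup is ultracontractive, so by \cite[Th. 2.2.3]{D},
$$
\int g^2\log|g|\,dx\le\epsilon\langle g,-Lg\rangle+C(\epsilon).
$$
Add the inequality $\int g^2\log(1/\varphi_0)\,dx\le\epsilon\int Vg^2dx+C(\epsilon)$, and put $g=f\varphi_0$. We obtain $\int f^2\log|f|\,d\mu\le\epsilon\widetilde\cE(f,f)+C(\epsilon)$, where $\widetilde\cE$ is the Dirichlet form of $\wT_t$. By Gross's theorem \cite{Gr}, $\wT_t$ is bounded from $L^2(\mu)$ to $L^q(\mu)$ with $q=1+e^{2t/\epsilon}$. Since $\epsilon$ is arbitrary, ISC follows.
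\end{proof}

\subsection{Light tails}
We make $V$ a function of $\log\varphi_0$. Translation invariance of $L$ then shows that AIUC would force $\log\varphi_0$ to be Lipschitz.

\begin{theorem}[\textbf{Super-exponential tails}]\label{thm:light}
Suppose that $\tb=0$ and that $\int_{|z|>1}e^{A|z|}\nu(z)dz<\infty$ for every $A>0$. Then there is a continuous potential with $V\to\infty$ at infinity whose semigroup is ISC but not AIUC.
\end{theorem}

\begin{proof}
\emph{Step 1: a family of potentials.}
Take a finite or infinite sequence with $w_1\ge1$ and $w_{i+1}\ge w_i+1$. Put
$$
\Gamma(w)=2+w_++\sum_i(w-w_i)_+,\qquad F(u)=u\,\Gamma(\log(1/u))\quad(u>0),
$$
and extend $F$ to an odd continuous function. For $u>0$ we have $F'(u)=(\Gamma-\Gamma')(\log(1/u))\ge1$, using one-sided derivatives where necessary. Fix $0\le f\in C_c^\infty(\R^d)$ with $f\not\equiv0$. Regard $L$ as the Feller generator on $C_0(\R^d)$, and consider the equation
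\begin{equation}\label{eq:semi}
-Lu+F(u)=f .
\end{equation}
Let $u$ and $\tilde u$ be solutions for two odd nonlinearities $F$ and $\tilde F$ with derivatives at least $1$. The positive maximum principle gives $u\ge0$ and
\begin{equation}\label{eq:stab}
\|u-\tilde u\|_\infty\le\|F-\tilde F\|_\infty .
\end{equation}
For a nonlinearity with Lipschitz constant $M$, the map $u\mapsto(M-L)^{-1}(f+Mu-F(u))$ is a contraction, so a solution exists. Our $F$ is a uniform limit of such nonlinearities, obtained by linear interpolation near $0$. By \eqref{eq:stab} and the closedness of $L$, equation \eqref{eq:semi} has a unique solution $u$.

If $u(x)=0$, then $0\ge-f(x)=Lu(x)\ge\int u(x+z)\nu(z)dz$, so $u$ vanishes near $x$. The zero set of $u$ is therefore open and closed. As $f\not\equiv0$, we conclude that $u>0$. Define
$$
V=\frac{Lu}u=\Gamma(\log(1/u))-\frac fu .
$$
This potential is continuous and tends to infinity. For every $M>0$ we have $(M-L)u=(M-V)u\le C\1_B$ for some ball $B$. Given $A$, take $M$ large and use the bound $\ex^0e^{A|X_t|}\le Ce^{C(A)t}$. This yields
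\begin{equation}\label{eq:super}
u(x)\le C(A)e^{-A|x|}\qquad\text{for every }A>0 .
\end{equation}
Since $Lu=Vu$, the Feynman--Kac formula gives $T_tu=u$. Thus $u$ is a multiple of $\varphi_0$, and $\lambda_0=0$.

\emph{Step 2: for a finite sequence, $T_t\1/u$ is unbounded for every $t$.}
Suppose that $T_t\1\le Cu$, and let $n=\sup\Gamma'<\infty$. For $|y|\le1$ put $u_y=u(\cdot+y)$ and $f_y=f(\cdot+y)$. Then $(-L+c_y)(u_y-u)=f_y-f$, where $c_y=\int_0^1F'(u+s(u_y-u))ds\ge1$. Hence
$$
u_y(x)-u(x)=\int_0^\infty\ex^x\Big[e^{-\int_0^sc_y(X_r)dr}(f_y-f)(X_s)\Big]ds .
$$
We have $\liminf_{y\to0}c_y\ge c_*:=1\vee(V-n)$ pointwise. Let $B$ be a ball containing the supports of all the $f_y$. By Fatou's lemma,
$$
\limsup_{y\to0}\frac{|u(x+y)-u(x)|}{|y|}\le\|\nabla f\|_\infty\,z(x),\qquad
z(x):=\int_0^\infty\ex^x\Big[e^{-\int_0^sc_*(X_r)dr}\1_B(X_s)\Big]ds\le1 .
$$
The Markov property and the bound $\1_B\le Cu$ give
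$$
z\le\int_0^te^{ns}T_s\1_B\,ds+e^{nt}T_t\1\le Cu .
$$
So the continuous function $\log u$ has bounded Dini derivatives, and it is therefore Lipschitz. This contradicts \eqref{eq:super}.

\emph{Step 3: an infinite sequence.}
Suppose that $w_1,\dots,w_n$ have been chosen. By Step 2 there is a point $x_n$ such that, for the corresponding potential,
\begin{equation}\label{eq:wit}
T_n\1(x_n)>n\,u(x_n).
\end{equation}
Any continuation of the sequence changes $F$ by at most $\sum_{i>n}e^{-w_i}\le2e^{-w_{n+1}}$. Let $w_{n+1}\to\infty$. By \eqref{eq:stab}, the change in $u$ tends to zero uniformly, and the change in $V$ tends to zero locally uniformly, whatever the continuation. Paths are bounded on $[0,n]$. So by Fatou's lemma we can choose $w_{n+1}$ so large that \eqref{eq:wit} holds for every continuation.

For the resulting infinite sequence, \eqref{eq:wit} holds for all $n$. Suppose that the semigroup is AIUC. By duality $t_{1,\infty}<\infty$, and $1/u\in L^1(\mu)$ by \eqref{eq:super}. Hence $T_t\1\le Cu$ for some $t$. Then $T_n\1\le Cu$ for all $n\ge t$, which contradicts \eqref{eq:wit}. On the other hand, $\Gamma(w)/w\to\infty$, so the semigroup is ISC by Lemma \ref{lem:rosen}.
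\end{proof}

\begin{corollary}[\textbf{Dichotomy for regular profiles}]\label{cor:dich}
Let $\tb=0$ and $\nu(x)\asymp e^{-\phi(|x|)}$, where $\phi$ is non-decreasing and either convex or concave on a half-line. The following are equivalent:
\begin{itemize}
\item[(i)] IHC and AIUC are equivalent for every Kato-class potential with a ground state;
\item[(ii)] ISC and IUC are equivalent for every such potential;
\item[(iii)] $\phi(r)=O(r)$ as $r\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
If (iii) holds, apply Proposition \ref{prop:prof} and Corollary \ref{cor:equiv}. Otherwise $\phi$ is convex and $\phi(r)/r\to\infty$, so Theorem \ref{thm:light} applies.
\end{proof}

\subsection{Heavy tails}
Without regularity of the profile, slow decay does not imply the equivalences.

\begin{theorem}[\textbf{Condition (B3) cannot be omitted}]\label{thm:heavy}
There is a process on $\R$ satisfying (B1) and $\tb=0$, whose L\'evy density is radially decreasing and has no finite moment of positive order at infinity, with the following property. For some continuous $V$, non-decreasing in $|x|$ and tending to infinity, the semigroup is ISC but not AIUC.
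\end{theorem}

\begin{proof}
Let $r_1=100$ and $\log r_{k+1}=e^{r_k}$. Take $\Sigma=0$ and
$$
\nu(x)=\frac{e^{-|x|}}{x^2}+\sum_{k\ge1}\frac{1\wedge e^{r_k-|x|}}{r_k\log r_k}.
$$
The stated properties of the process are immediate. Put
$$
\rho_k(x)=\log r_k+|x|/r_k,\qquad W_k=\rho_k\log\rho_k,\qquad V=\min_{k\ge1}kW_k .
$$
As $|x|\to\infty$ we have $W_{k+1}/W_k\to r_k/r_{k+1}$, so the minimizing index tends to infinity. Below, constants do not depend on $k$, and we write $r=r_k$. The operators $T_t$, $H_0$ and $S_t$ are defined as in Section 2, for the potential $V-\lambda_0$.

\emph{Step 1: ISC.}
Since $H_0\varphi_0=J\varphi_0$, we have $\varphi_0\ge\int_0^\infty S_sJ\varphi_0\,ds$. Keep only small $s$ and those paths of $X^0$ that stay within distance $1$ of the starting point. As $J\varphi_0$ is tame, we get
\begin{equation}\label{eq:rate}
J\varphi_0(x)\le CV(|x|+1)\varphi_0(x)\le CkW_k(x)\varphi_0(x).
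\end{equation}
Let $m_n$ be the minimum of $\varphi_0$ on $\{|x|\le nr/2\}$. On $[-r,r]$ we have $j\ge1/(r\log r)$. So $J\varphi_0(x)\ge c/(r\log r)$ for $|x|\le r/2$, and $J\varphi_0(x)\ge m_n/(2\log r)$ for $|x|\le(n+1)r/2$. Since $k\le\log r$, \eqref{eq:rate} yields
$$
\log(1/m_1)\le C\log r,\qquad\log(m_n/m_{n+1})\le C\log(n+\log r).
$$
Summing these bounds, we get $\log(1/\varphi_0)\le CW_k$ for every $k$. Hence $\log(1/\varphi_0)=o(V)$, and Lemma \ref{lem:rosen} gives ISC.

\emph{Step 2: failure of AIUC.}
Suppose that AIUC holds. Then there are $t>0$ and a bounded interval $I$ with $\wT_t\1_I\ge1/2$ everywhere. Let $k$ be large and $x=r^{4/3}$. For $1\le n\le r^{1/3}/4-1$ put $I_n=\{y:4nr\le|y|<4(n+1)r\}$.

Write $X$ as the sum of $X^0$ and an independent compound Poisson process with intensity $j$, whose jumps we call $j$-jumps. We have $\int_{|z|>2r}j\le Ce^{-r}$, and $X^0$ has all exponential moments. So outside an event of probability at most $Ce^{-r}$, up to time $t$ no $j$-jump exceeds $2r$ and $X^0$ oscillates by at most $r$. By Step 1, $\log(1/\varphi_0(x))\le Cr^{1/3}\log r$. The exceptional event therefore contributes $o(\varphi_0(x))$ to $T_t(\varphi_0\1_I)(x)$.

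Every remaining path from $x$ to $I$ makes a $j$-jump starting in $I_n$, for each $n$. We sum over these jumps by the compensation formula, and use $T_{t-s}\varphi_0=\varphi_0$ and \eqref{eq:rate}. This gives
$$
\frac14\le\frac1{\varphi_0(x)}\int_0^tT_s(\1_{I_n}J\varphi_0)(x)\,ds\le Ck\,(n+\log r)\log(n+\log r)\int_0^t\wT_s\1_{I_n}(x)\,ds .
$$
The sets $I_n$ are disjoint, so
$$
Ckt\ge\sum_{1\le n\le r^{1/3}/4-1}\frac1{(n+\log r)\log(n+\log r)}\ge c\log\log r_k=c\,r_{k-1}.
$$
This is false for large $k$.
\end{proof}

\section{Examples}

In the following examples $\tb=0$. In the first two, $\kappa$ is computed from Remark \ref{rem:reg}.

\begin{example}[\textbf{Fractional Laplacian at the borderline}]
Let $H=(-\Delta)^{\alpha/2}+\beta\log(1+|x|)$ with $\alpha\in(0,2)$ and $\beta>0$. Then $\kappa=\beta/(d+\alpha)$, and
$$
t_{p,q}=\frac{2(d+\alpha)}\beta\Big(\frac1p-\frac1q\Big).
$$
In particular, $u_t(x,y)\le C(t)\varphi_0(x)\varphi_0(y)$ holds for $t>2(d+\alpha)/\beta$ and fails for $t<2(d+\alpha)/\beta$.
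\end{example}

\begin{example}[\textbf{Exponential tails without the jump-paring property}]
Let $\nu(x)\asymp|x|^{-d-\alpha}$ for $|x|\le1$, and $\nu(x)\asymp e^{-\phi(|x|)}$ for $|x|\geq1$. If $\phi(r)=r+\gamma\log r$ with $0\le\gamma\le(d+1)/2$, or $\phi(r)=r-r/\log(e+r)$, then $j*j/j$ is unbounded. These processes are nevertheless weakly jump-paring, by Proposition \ref{prop:prof}. For $V(x)=\beta|x|$ with $\beta>0$ we get $t_{p,q}=\frac2\beta(\frac1p-\frac1q)$. Every Kato-class potential with $V(x)/|x|\to\infty$ gives IUC.

In contrast, if $\phi(r)=r\log\log(e+r)$, then both equivalences fail, by Corollary \ref{cor:dich}.
\end{example}

\begin{example}[\textbf{A non-confining potential}]
On $\R^2$ consider the following relativistic analogue of Simon's operator \cite{Si}:
$$
H=(1-\Delta)^{\alpha/2}-1+|x_1x_2|^\beta,\qquad\alpha\in(0,2),\ \beta>0 .
$$
Here $|\log\nu(x)|\sim|x|$. The set $\{V\le1\}$ has infinite measure, so the results of \cite{CW1,CW2,KKL} do not apply.

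Let $\gamma=\alpha\beta/(\alpha+\beta)$, and let $e_0>0$ be the lowest eigenvalue of $(-d^2/dy^2)^{\alpha/2}+|y|^\beta$ on $\R$. By scaling, multiplying this potential by $R^\beta$ changes the eigenvalue to $e_0R^\gamma$. We have
$$
|\xi_2|^\alpha-1\le\psi(\xi)\le|\xi_1|^\alpha+|\xi_2|^\alpha .
$$
The lower bound gives $\lambda(x)\ge(e_0-o(1))|x|^\gamma$ when $|x_2|\le2$, and the same holds when $|x_1|\le2$. Elsewhere $\lambda(x)\ge c|x|^\beta$, and $\beta>\gamma$. The upper bound and product test functions give $\lambda((R,0))\le(e_0+o(1))R^\gamma$. Hence $\liminf\lambda(x)/|x|^\gamma=e_0$.

The semigroup is therefore ISC, equivalently IUC, if and only if $\alpha\beta>\alpha+\beta$. It is IHC, equivalently AIUC, if and only if $\alpha\beta\ge\alpha+\beta$. When $\alpha\beta=\alpha+\beta$, we have $t_{p,q}=\frac2{e_0}(\frac1p-\frac1q)$.
\end{example}

\end{document}
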